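# Simple factors of Jacobians in Kummer towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a nonconstant rational function on a complex curve. We prove that, for large $d$, every simple factor of the new part of the Jacobian of $y^d=f$ has dimension at least an explicit constant times $\varphi(d)$. In particular, only finitely many abelian varieties of bounded dimension occur in the tower, up to isogeny. Occhipinti and Ulmer proved this finiteness for polynomials and expected it for rational functions. For polynomials we also prove a linear lower bound that is effective and depends only on the degree.

## 1. Introduction

Let $X$ be a smooth connected projective complex curve and $f$ a nonconstant rational function on $X$. Let $C_d$ be the smooth projective curve $y^d=f$, possibly disconnected, and let $J_d$ be its Jacobian. A generator $\zeta$ of $\mu_d$ acts by $y\mapsto\zeta y$. The *new part* $J_d^{\rm new}$ is the identity component of the kernel of the $d$-th cyclotomic polynomial evaluated at $\zeta$. There is an isogeny $J_d\sim\prod_{d_1\mid d}J_{d_1}^{\rm new}$. "Factor" always means isogeny factor.

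### Previous results

The best general result I know is due to Occhipinti and Ulmer [OU]. If $f\in\mathbb C[x]$ has degree $n$, $C_d$ is connected and $d>d_0(n,g)$, then $J_d^{\rm new}$ has no nonzero factor of dimension $\le g$. They state no growth rate and ask for an effective $d_0$. They expect the resulting finiteness theorem to hold for rational functions. Their method fails there, because the Hodge numbers of the eigenspaces can all be equal.

More is known for special families:

- Fermat curves are treated by Koblitz–Rohrlich [KR], Aoki [A] and Ulmer [U].
- For prime powers $d$, Zarhin [Z] determines the endomorphisms when $f$ is a polynomial with large Galois group.
- For prime powers $d$, Xue–Yu [XY] classify the possible endomorphism algebras when $f$ is a separable cubic.

### New results

**Theorem A.** *Let $(X,f)$ be arbitrary, and let $N$ be the least common multiple of the orders of the zeros and poles of $f$. Put $d'=d/\gcd(d,N)$. There is $d_0(X,f)$ such that, for $d>d_0$ and every simple factor $A$ of $J_d^{\rm new}$, the centre of $\operatorname{End}^0(A)$ contains the real cyclotomic field $\mathbb Q(\mu_{d'})^+$. Hence $\dim A$ is a multiple of $\varphi(d')/2$, and*
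$$\dim A\ \ge\ \frac{\varphi(d)}{2N}.$$

**Theorem B.** *There is an effectively computable $d_1(n)$ with the following property. If $f\in\mathbb C[x]$ has degree $n$ and $d>d_1(n)$, then every simple factor of $J_d^{\rm new}$ has dimension at least $\varphi(d)/(2n)$.*

**Corollary C.** *Let $(X,f)$ be arbitrary.*

1. *For each $g$, only finitely many abelian varieties of dimension $\le g$, up to isogeny, are factors of some $J_d$. Their multiplicities are bounded.*
2. *For large $d$, $J_d^{\rm new}$ has at most $N(2g_X-2+s)$ simple factors, counted with multiplicity. Here $s$ is the number of distinct zeros and poles of $f$.*
3. *Every isotrivial abelian variety over $\mathbb C(X)$ has bounded Mordell–Weil rank, modulo constant points, over the fields $\mathbb C(X)(f^{1/d})$.*

Part (1) is immediate from Theorem A, and contains the statement expected in [OU]. Part (2) follows because $\dim J_d^{\rm new}=\varphi(d)(2g_X-2+s)/2$ for $d>N$. For (3), replace $X$ by a cover over which the abelian variety is a constant $A$. The rank is then at most that of $\operatorname{Hom}(J_d,A)$, which is bounded by (1).

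**Sharpness.** By the dimension formula, the order of growth $\varphi(d)$ is optimal whenever the new parts are nonzero. Both bounds are attained for $f=1-x^2$ with $4\mid d$ and $d>4$. Here $J_d^{\rm new}$ has dimension $\varphi(d)/2$ and complex multiplication by $\mathbb Q(\mu_d)$. The automorphism $(x,y)\mapsto(\sqrt{-1}\,x/y^{d/2},1/y)$ conjugates $\zeta$ to $-\zeta^{-1}\neq\zeta$. So $J_d^{\rm new}$ is not simple, and it has a factor of dimension $\le\varphi(d)/4$.

The threshold in Theorem A depends on $(X,f)$, and I do not claim that it is effective.

### Method

Theorem B refines the Hodge-number argument of [OU]. For Theorem A we work at a prime $\ell$ for which $d$ is $\ell$-adically small. An $\ell$-adic version of Laplace's method at the critical points of $f$ computes the action of inertia on de Rham cohomology. The Galois conjugates of an endomorphism all preserve the Hodge filtration, and this gives many linear relations on it.

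The local computation is modelled on Dwork's exponential modules and on the work of Coleman and McCallum on Fermat curves [C, CM]. The only substantial external input is Hyodo–Kato cohomology, recalled in §5.1.

## 2. Semilinear endomorphisms

Let $V_j\subset H^1_{\rm dR}(C_d)$ be the subspace on which $\zeta^*$ acts by $\zeta^j$. Put
$$\mathcal H_d=\{h\in(\mathbb Z/d)^\times:\ \phi\zeta=\zeta^h\phi\ \text{ for some }0\ne\phi\in\operatorname{End}^0(J_d^{\rm new})\}.$$

**Lemma 2.1.**

(a) *For $h$ and $\phi$ as above and every unit $j$ modulo $d$, the map $\phi^*:V_j\to V_{hj}$ is nonzero.*

(b) *Let $A$ be a simple factor of $J_d^{\rm new}$ and $Z$ the centre of $\operatorname{End}^0(A)$. There is a subgroup $H\subset\mathcal H_d$ such that $\mathbb Q(\mu_d)^H$ embeds in $Z$.*

*Proof.* Put $E=\mathbb Q(\mu_d)$.

(a) The kernel of $\phi^*$ on $H^1(J_d^{\rm new},\mathbb Q)$ is a proper $E$-subspace. So it meets each eigenspace in a proper subspace.

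(b) Let $\mathcal B$ be the simple factor of $\operatorname{End}^0(J_d^{\rm new})$ corresponding to $A$. Its centre is $Z$. Let $e$ be a primitive idempotent of the commutative semisimple subalgebra generated by $Z$ and $E$. The field $eZE$ is a compositum of $Z$ and $E$. It is Galois over $Z$ with group $H=\operatorname{Gal}(E/E\cap Z)$. By Skolem–Noether, each $h\in H$ is induced by conjugation by a unit $\phi$ of the central simple $Z$-algebra $e\mathcal Be$. Then $\phi\zeta=\zeta^h\phi$. ∎

Call a unit $h$ modulo $Q$ *$C$-small* if $u'\equiv hu\pmod Q$ for some integers $u,u'$, not both zero, of absolute value at most $C$.

**Lemma 2.2.** *Suppose every element of a subgroup $H\subset(\mathbb Z/Q)^\times$ is $C$-small, and $Q$ exceeds an effective bound depending on $C$. Then each $h\in H$ satisfies $u(h-\varepsilon)\equiv0\pmod Q$ for some $\varepsilon=\pm1$ and $1\le u\le C$.*

*Proof.* For $Q>C$ we must have $u\neq0$. Each pair $(u,u')$ then allows at most $C$ values of $h$, so $|H|\le C(2C+1)^2$. The congruence $u'^{|H|}\equiv u^{|H|}\pmod Q$ is therefore an equality for large $Q$. Hence $u'=\pm u$. ∎

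## 3. Proof of Theorem B

We may assume $n\ge2$. If $-d/n<j<0$, there is no nonzero regular form $y^jg(x)\,dx$. Indeed, regularity at finite points forces $g$ to be a polynomial, and regularity at infinity requires $\deg g+1+jn/d<0$. So $V_j$ has Hodge type $(0,1)$ and $V_{-j}$ has type $(1,0)$. By Lemma 2.1(a):

$(*)$ For $h\in\mathcal H_d$, no unit $j$ has $j/d\in(0,1/n)$ and $hj/d\in(-1/n,0)$ modulo $1$.

Let $w$ be the tent function on $\mathbb R/\mathbb Z$ with support $[0,1/n]$ and integral $1$. Its Fourier series converges absolutely. Write $o(m)$ for the additive order of $m$ modulo $d$. By $(*)$ and the formula for Ramanujan sums,
$$0=\frac1{\varphi(d)}\sum_{j\in(\mathbb Z/d)^\times} w\Big(\frac jd\Big)w\Big(\frac{-hj}d\Big)=\sum_{u,u'\in\mathbb Z}\hat w(u)\hat w(u')\,\frac{\mu(o(u'-hu))}{\varphi(o(u'-hu))}.$$

The term $(0,0)$ equals $1$. The terms outside an effective box, depending only on $n$, contribute at most $1/2$ in absolute value. So some nonzero pair in the box has $\varphi(o(u'-hu))\le2\|\hat w\|_1^2$. Multiplying this pair by $o(u'-hu)$ shows that $h$ is $C$-small modulo $d$, for an effective integer $C=C(n)$.

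Let $H$ be as in Lemma 2.1(b), let $d$ be large, and put $L=\gcd(d,C!)$. By Lemma 2.2, the subgroup $H_1=\{h\in H:h\equiv1 \bmod d/L\}$ has index at most $2$ in $H$.

Suppose $|H_1|>n/2$. By the pigeonhole principle there are $h_1,h_2\in H_1$ with $(h_1-h_2)/d\equiv\beta\pmod 1$, where $0<\beta<2/n$ and $\beta\in L^{-1}\mathbb Z$. Put $h=h_2/h_1$. For every $j\equiv h_1\pmod L$ we have $hj/d\equiv j/d-\beta\pmod1$.

The interval $(0,1/n)\cap(\beta-1/n,\beta)$ has length at least $1/(nL)$. By inclusion–exclusion, it contains $j/d$ for at least $\varphi(d)/(nL^2)-2^{\omega(d)}$ units $j\equiv h_1\pmod L$. Beyond an effective bound this number is positive, contradicting $(*)$.

Thus $|H|\le n$, and $2\dim A\ge[Z:\mathbb Q]\ge\varphi(d)/n$. ∎

## 4. Reductions, and linear algebra at the critical points

Theorem A follows from the next statement.

**Theorem 4.1.** *Suppose $(X,f)$ is defined over $\overline{\mathbb Q}$ and all zeros and poles of $f$ are simple. For large $d$, every subgroup contained in $\mathcal H_d$ lies in $\{\pm1\}$.*

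*Deduction of Theorem A.* First let $f$ have simple zeros and poles, with $(X,f)$ over $\mathbb C$. Spread $(X,f)$ out over a smooth $\overline{\mathbb Q}$-variety, so that $X$ is smooth and proper, and $f$ is finite and is étale over $0$ and $\infty$. Then all the $C_d$ form smooth proper families over this base. Specialization to one fixed closed point is injective on endomorphisms, so it can only enlarge $\mathcal H_d$. Theorem 4.1 and Lemma 2.1(b) now give $\mathbb Q(\mu_d)^+\subset Z$.

In general, let $X'$ be a component of the curve $w^N=f$. The function $w$ on $X'$ has simple zeros and poles. Put $N'=N/\gcd(d,N)$, which is prime to $d'$. The curve $y'^{d'}=w$ maps to $C_d$ by $y=y'^{N'}$. Pullback sends $V_j$ into the eigenspace of index $jN'$. It is injective on $V_j$, because $\mu_d$ permutes the components of $C_d$ transitively. So every simple factor of $J_d^{\rm new}$ is a factor of the new part of level $d'$ for $(X',w)$.

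Finally, the degree of a totally real subfield of $\operatorname{End}^0(A)$ divides $\dim A$, and $\varphi(d')\ge\varphi(d)/N$. ∎

From now on $(X,f)$ is as in Theorem 4.1. Let $S_0$ and $S_\infty$ be the divisors of zeros and poles of $f$. Let $R$ be its ramification divisor and put $r=\deg R$. Put
$$F=H^0(X,\Omega^1(S_0)),\qquad \dim F=g_X-1+\deg f=r/2 .$$
For $0<j<d$, the regular forms in $V_j$ are exactly $y^jF$. Hence $\dim V_j=r$. We may assume $r>0$.

At a critical point $P$ with value $c_P$ and ramification index $m=m_P$, choose a formal parameter $v$ with
$$f=c_P\exp(v^m).$$
Let $K$ be a number field over which all these data are defined. Let $M$ be the least common multiple of the $m_P$.

The space $\Phi=\Omega^1/\Omega^1(-R)$ has the basis $v^{k-1}dv$, indexed by the pairs $\nu=(P,k)$ with $0<k<m_P$. Put $c_\nu=c_P$, and call $\alpha_\nu=k/m_P$ the *weight* of $\nu$. Multiplication by $f$ acts on $\Phi$ as $T=\operatorname{diag}(c_\nu)$. Let $\Phi_c$ be its $c$-eigenspace.

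The next two lemmas hold over any extension of $K$, which we may take to be algebraically closed.

**Lemma 4.2.** *The map $F+fF\to\Phi$ is injective. Regarding $F$ as a subspace of $\Phi$, each projection $F\to\Phi_c$ is surjective, and $F\cap\Phi_c=0$.*

*Proof.* The form $\theta=df/f$ has divisor $R-S_0-S_\infty$. So an element of $F+fF$ that vanishes in $\Phi$ is a constant multiple of $\theta$. The trace of $\theta$ under $f$ is nonzero. Elements of $F$ have trace in $H^0(\mathbb P^1,\Omega^1([0]))=0$, so elements of $F+fF$ have trace zero. This proves injectivity.

Let $R_c$ be the part of $R$ above $c$, so that $\deg R_c<\deg f$. The cokernel of $F\to\Phi_c$ embeds in $H^1(\Omega^1(S_0-R_c))=0$. Division by $\theta$ embeds $F\cap\Phi_c$ in $H^0(\mathcal O(R_c-S_\infty))=0$. ∎

**Lemma 4.3.** *Let $g\in\operatorname{End}(\Phi)$ satisfy $g_{\mu\nu}=0$ whenever $\alpha_\mu<\alpha_\nu$. Suppose $gT=c_0T^\varepsilon g$, with $c_0\neq0$ and $\varepsilon=\pm1$. If $gF\subset F$ and $TgF\subset F$, then $g=0$.*

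*Proof.* Put $f'=c_0f^\varepsilon$ and define $F',T'$ from $f'$. The space $\Phi$ and its filtration by weight are the same for $f$ and $f'$, since the filtration records orders of vanishing. If $\varepsilon=1$, then $F'=F$. If $\varepsilon=-1$, then $F'=TF$, and we replace $g$ by $T^2g$. In either case, both $g$ and $T'g$ preserve the weight filtration, intertwine $T$ with $T'$, and send $F$ into $F'$.

*Step 1: $g$ comes from a map of vector bundles.* Let $z$ be the coordinate on $\mathbb P^1$. Write $f_*\Omega^1(S_0)=\Omega^1_{\mathbb P^1}([0])\oplus\mathcal G$, where $\mathcal G$ is the trace-zero part. Then $H^0(\mathcal G)=F$. Also $H^1(\mathcal G(-1))=0$, since $h^1(\Omega^1_X)=h^1(\Omega^1_{\mathbb P^1})$. So $\mathcal G$ is a sum of line bundles of nonnegative degree. It is therefore generated by $F$, and the linear relations over the function field among elements of $F$ are generated by the relations $z\cdot\eta=f\eta$ with $\eta,f\eta\in F$.

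The map $g:F\to F'$ respects these relations, because $F'+f'F'\to\Phi$ is injective. So it extends to a map $\mathcal G\to\mathcal G'$. Extend this by zero on the other summand and untwist. We obtain $\Gamma:f_*\Omega^1\to f'_*\Omega^1$, which induces $g$ on $\Phi$. The same construction applied to $T'g$ gives $z\Gamma$.

*Step 2: the matrix of $\Gamma$ is constant.* Express $\Gamma$ as a matrix indexed by the branches of $f$ and $f'$. Its entries are rational functions on a common Galois closure. They are regular above all non-branch points, including $0$ and $\infty$.

Near a branch point $c$, put $t=z-c$. The completion of $f_*\Omega^1$ has a basis consisting of the forms $t^{k/m}dt/t$ with $1\le k\le m$, for each point above $c$ of index $m\ge1$. Give such a form weight $k/m$. The forms of weight $1$ vanish in $\Phi$. The others give a basis of $\Phi_c$ adapted to the weight filtration. Use the analogous basis for $f'$.

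In these bases, the entry of $\Gamma$ from weight $\alpha$ to weight $\alpha'$ is divisible by $t$ if $\alpha'<\alpha$. Passing to branches multiplies this entry by $t^{\alpha'-\alpha}$, and then applies constant invertible (Vandermonde) changes of basis. Since $\alpha'-\alpha>-1$, the resulting entries are regular. So the entries are regular everywhere, and hence constant.

Step 2 also applies to $z\Gamma$. Hence $\Gamma=0$, and so $g=0$. ∎

### The Laplace series

Normalize $\ell$-adic absolute values by $|\ell|=1/\ell$. Let $\mathcal R$ be the ring of series $\sum g_nt^n\in K[[t]]$ for which there is a constant $C$ with $|g_n|\le C^{n+1}$ for all $n$ and *all* finite places.

This ring contains $\exp$, and it contains all algebraic series by Eisenstein's theorem. It is stable under composition, differentiation and inversion of units. The parameter $(f/c_P-1)^{1/m}$ is algebraic and equals $v\,((\exp(v^m)-1)/v^m)^{1/m}$. So every function or form over $K$ that is regular at $P$ has its $v$-expansion in $\mathcal R$.

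For a form $\eta$ with expansion $\sum_{n\ge1}\eta_{P,n}v^{n-1}dv$ at each $P$, define $Y(t)\eta\in\mathcal R^r$ by
$$(Y(t)\eta)_\nu=\sum_{s\ge0}\eta_{P,k+m_Ps}\,(\alpha_\nu)_s\,(-t)^s,\qquad \nu=(P,k).$$
Here $(\alpha)_s=\alpha(\alpha+1)\cdots(\alpha+s-1)$. The vector $Y(0)\eta$ is the image of $\eta$ in $\Phi$.

In matrix equations, $Y(t)$ denotes the restriction to $F$, an $r\times\frac r2$ matrix. Complete it by constant columns to an invertible matrix over $\mathcal R$, and let $W(t)$ consist of the last $r/2$ rows of the inverse. Then
$$W(t)Y(t)=0,\qquad \ker W(0)=F.$$

## 5. An $\ell$-adic period relation

Let $d$ run through a sequence tending to infinity. Let $\ell=\ell(d)$ be the prime underlying the largest prime power dividing $d$, so that $|d|_\ell\to0$. After passing to a subsequence, we are in one of two cases:

- **Case I:** $\ell\to\infty$.
- **Case II:** $\ell$ is constant.

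We discard finitely many $d$ whenever needed. Fix embeddings $\overline{\mathbb Q}\subset\mathbb C_\ell$, and let $K_\ell$ be the completion of $K$. In Case I we may assume that $\ell$ is odd, prime to $M$ and unramified in $K$, and that all $c_P$ are units.

### 5.1. Hyodo–Kato cohomology

We use the Hyodo–Kato cohomology of dagger varieties; see [CN1, Theorem 1.1 and its construction] and [CN2, §4]. A smooth quasi-compact dagger variety $\mathcal Y/\mathbb C_\ell$ has a $\mathbb Q_\ell^{\rm nr}$-structure $H^1_{\rm HK}(\mathcal Y)$ on the finite-dimensional space $H^1_{\rm dR}(\mathcal Y)$. This structure is functorial and compatible with Galois conjugation.

Suppose $\mathcal Y$ is defined over a finite extension of $\mathbb Q_\ell$, and $\sigma$ is in the inertia group of that field. The semilinear action of $\sigma$ on $H^1_{\rm dR}$ preserves $H^1_{\rm HK}$. Let $\rho(\sigma)$ be the $\mathbb C_\ell$-linear extension of its restriction to $H^1_{\rm HK}$. We use three standard properties.

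- **(H1)** For a $\mathbb C_\ell$-morphism $\iota$ between such varieties, $\iota^*\rho(\sigma)=\rho(\sigma)(\iota^{\sigma^{-1}})^*$.
- **(H2)** The representation $\rho$ is trivial on an open subgroup of inertia.
- **(H3)** For a smooth weak formal model, $H^1_{\rm HK}$ is the rigid cohomology of the special fibre. In particular, a $\sigma$-semilinear endomorphism of the model that is the identity on the special fibre acts trivially on $H^1_{\rm HK}$.

### 5.2. Local models

Let $\pi^{\ell-1}=-\ell$. In Case I put $R_0=|\pi|$ and $q=\ell$. In Case II put $R_0=|M|^{-1}$, and fix a power $q$ of $\ell$ with $|q|R_0<|\pi|$. For $m\mid M$, let $Z_m$ be the dagger affinoid over $\mathbb Q_\ell$ given by
$$|u^m|\le R_0,\qquad z^q=\exp(qu^m).$$
It is a $\mu_q$-torsor over a disc. Fractional powers of elements of $1+q\mathbb Z_\ell$ are always defined by the binomial series.

Let $\chi$ be the $\ell$-adic cyclotomic character. Choose an integer $q_1$ and an element $\sigma_0$ of the inertia group of $K_\ell$ as follows.

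- In Case I, $q_1=1$ and $\chi(\sigma_0)$ topologically generates $\mathbb Z_\ell^\times$.
- In Case II, $q_1$ is any sufficiently large fixed power of $\ell$, divisible by $q$. We take $\sigma_0$ in wild inertia with $\chi(\sigma_0)=1+q_1$, inside an open subgroup on which $\rho$ is trivial for all the $Z_m$. This is possible by (H2).

Let $\Sigma$ be the closed group generated by $\sigma_0$. Write
$$d=eQ,$$
where $Q$ is a power of $\ell$ and the $\ell$-part of $e$ is $q_1$. Then $Q\to\infty$. Every integer $a\equiv1\pmod e$ prime to $\ell$ equals $\chi(\sigma)$ for some $\sigma\in\Sigma$, and this $\sigma$ acts on $\mu_d$ by the $a$-th power.

For $\ell\nmid j$, $0<k<m$ and $\alpha=k/m$, put
$$I_{k,j}\Big(z^j\sum_{n\ge1} g_nu^{n-1}du\Big)=\sum_{s\ge0}g_{k+ms}(\alpha)_s(-1/j)^s.$$
This converges on overconvergent forms, since $|(\alpha)_s|\le|s!|$ in Case I and $|(\alpha)_s|\le|M|^{-s}$ in Case II. It kills the forms $d(z^ju^n)=z^j(nu^{n-1}+jmu^{n+m-1})du$. So it is a functional on the $j$-th $\mu_q$-eigenspace of $H^1_{\rm dR}(Z_m)$.

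**Lemma 5.1.**

(a) *If $i\equiv j\pmod q$, then $I_{k,j}=(i/j)^{-\alpha}I_{k,i}$.*

(b) *Let $\sigma\in\Sigma$ with $\chi(\sigma)=a\in\mathbb Z$. There is $b$ with $b^M=a$ such that $I_{k,j}\circ\rho(\sigma)=b^{-M\alpha}I_{k,aj}$ for all $m,k,j$.*

*Proof.* (a) We have $z^i=z^j\exp((i-j)u^m)$. So $I_{k,j}$ sends $z^iu^{k+ms-1}du$ to
$$\sum_{n\geq 0}\frac{(i-j)^n}{n!}(\alpha)_{s+n}(-1/j)^{s+n}=(\alpha)_s(-1/j)^s(i/j)^{-\alpha-s}.$$
Both functionals kill the other monomials. The claim follows by continuity.

(b) In Case II we have $\rho(\sigma)=1$, and (a) applies with $b=a^{1/M}$.

In Case I, put $z=1+\pi w$ and $u=\pi^{1/m}u_1$. These coordinates give a smooth model of $Z_m$, with special fibre $w-w^\ell=u_1^m$. Modulo the maximal ideal, $\sigma\pi/\pi\equiv a$. So there is a root $b$ of $b^M=a$ congruent to $\sigma(\pi^{1/M})/\pi^{1/M}$.

Let $\tau(u,z)=(b^{M/m}u,z^a)$. On the special fibre, $\tau^*$ multiplies $(u_1,w)$ by $(b^{M/m},a)$. The action of $\sigma$ on coefficients multiplies them by the inverse factors. By (H3), $\rho(\sigma)=(\tau^*)^{-1}$. Direct substitution gives $I_{k,aj}\circ\tau^*=b^{M\alpha}I_{k,j}$, which proves (b). ∎

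### 5.3. Coordinates on $V_j$

Choose $\delta$ with $\delta^M=d$, and $y_P$ with $y_P^d=c_P$. Since $|d|\to0$ and the $v$-expansions lie in $\mathcal R$, for large $d$ there are morphisms
$$\iota_P:Z_{m_P}\to C_d,\qquad v=\delta^{M/m_P}u,\quad y=y_Pz.$$
For $j$ prime to $d$, define $\Pi_j:V_j\to\Phi\otimes\mathbb C_\ell$ by
$$(\Pi_j)_\nu=y_P^{-j}\delta^{-M\alpha_\nu}\,I_{k,j}\circ\iota_P^*,\qquad\nu=(P,k).$$

If $\eta$ is regular outside $S_0\cup S_\infty$, then $y^j\eta$ has no residues, because $\mu_d$ fixes the points above $S_0\cup S_\infty$. So it defines a class in $V_j$, and
$$\Pi_j(y^j\eta)=Y(d/j)\eta .$$
Apply this to $r$ fixed forms whose images span $\Phi$. It shows that $\Pi_j$ is an isomorphism for large $d$, uniformly in $j$.

Let $\mathcal E$ be the $\mathbb C_\ell$-span of $\operatorname{End}(J_d)$ acting on $H^1_{\rm dR}(C_d)$. This algebra is semisimple, contains the projectors onto the $V_j$, and preserves regular forms. By (H1) it is normalized by each $\rho(\sigma)$.

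Let $\mathcal E(j,j')$ be the space of maps $V_j\to V_{j'}$ in $\mathcal E$. We view its elements as matrices through $\Pi_j$ and $\Pi_{j'}$. Let $\mathbf e_{\mu\nu}$ denote the matrix units.

**Proposition 5.2.** *Let $0<j,j'<d$ be prime to $d$, and put*
$$\Lambda=\{(p_0,p,p')\in\mathbb Z^3:\ e\mid p_0,\ \ p\equiv p_0j,\ \ p'\equiv p_0j'\pmod d\}.$$
*There are characters $\psi_{\mu\nu}:\Lambda\to\mathbb C_\ell^\times$ satisfying*
$$\psi_{\mu\nu}(0,d,0)=c_\nu,\qquad\psi_{\mu\nu}(0,0,d)=c_\mu^{-1},\qquad \psi_{\mu\nu}(p_0,p,p')^d=c_\nu^{p}c_\mu^{-p'}\cdot(\text{root of unity}),\tag{1}$$
*with the following property. Let $\lambda=(p_0,p,p')\in\Lambda$, $i=j+p$ and $i'=j'+p'$. Suppose $0<i,i'<d$ and $\ell\nmid i$. Then there is $B$ with $B^M=i/j$ such that every $\gamma\in\mathcal E(j,j')$ satisfies*
$$\sum_{\mu,\nu}\gamma_{\mu\nu}\,\psi_{\mu\nu}(\lambda)\,B^{M(\alpha_\mu-\alpha_\nu)}\Big(\frac{i'j}{ij'}\Big)^{\alpha_\mu}W(d/i')\,\mathbf e_{\mu\nu}\,Y(d/i)=0.\tag{2}$$

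*Proof.* The element $\sigma_0$ fixes every $n$-th root of $c_P$ with $\ell\nmid n$. So $\sigma_0(y_P)/y_P\in\mu_{\ell^\infty}$. Since $\sigma_0-1$ is surjective on $\mu_{\ell^\infty}$, we can write $y_P=\tilde y_P\xi_P$, with $\xi_P\in\mu_{\ell^\infty}$ and $\tilde y_P$ fixed by $\Sigma$. For $\nu=(P,k)$, define characters of $\Lambda$ by
$$E_\nu(\lambda)=\tilde y_P^{\,p_0j}c_P^{(p-p_0j)/d},\qquad E'_\nu(\lambda)=\tilde y_P^{\,p_0j'}c_P^{(p'-p_0j')/d}.$$
Then $\psi_{\mu\nu}=E_\nu/E'_\mu$ satisfies (1).

Put $a=1+p_0$. Then $i\equiv aj$ and $i'\equiv aj'$ modulo $d$, and $\ell\nmid a$. Choose $\sigma\in\Sigma$ with $\chi(\sigma)=a$. By (H1), $\rho(\sigma)$ sends $V_i$ to $V_j$ and $V_{i'}$ to $V_{j'}$. Also
$$\sigma^{-1}(y_P)^i=\tilde y_P^{\,aj}\xi_P^{\,j}c_P^{(i-aj)/d}=y_P^jE_\nu(\lambda).$$

By (H1) and Lemma 5.1, for $\eta\in F$,
$$I_{k,j}\,\iota_P^*\rho(\sigma)(y^i\eta)=b^{-M\alpha_\nu}\Big(\frac i{aj}\Big)^{-\alpha_\nu}\sigma^{-1}(y_P)^i\,\sigma^{-1}(\delta)^{M\alpha_\nu}\,(Y(d/i)\eta)_\nu .$$
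Put $B=b\,(i/aj)^{1/M}\delta/\sigma^{-1}(\delta)$, so that $B^M=i/j$. The last formula says
$$\Pi_j\rho(\sigma)(y^i\eta)=D\,Y(d/i)\eta,\qquad D=\operatorname{diag}\big(E_\nu(\lambda)B^{-M\alpha_\nu}\big).$$
The same holds for $(j',i')$, with a matrix $D'$ formed from $E'_\nu$ and $B'=B(i'j/ij')^{1/M}$.

The element $\rho(\sigma)^{-1}\gamma\rho(\sigma)$ lies in $\mathcal E$, so it maps $y^iF$ into $y^{i'}F$. Hence $\gamma DY(d/i)F\subset D'Y(d/i')F$. Multiplying by $W(d/i')D'^{-1}$ gives (2). ∎

## 6. Proof of Theorem 4.1

### 6.1. Passing to the limit

Fix a nonprincipal ultrafilter on the sequence of $d$ under consideration. "Almost all" refers to this ultrafilter. Let $\Omega$ be the ring of bounded sequences $x_d\in\mathbb C_{\ell(d)}$, modulo those for which $|x_d|\to0$ along the ultrafilter. A bar denotes the class of a bounded sequence.

The ring $\Omega$ is a field. It contains $\overline{\mathbb Q}$, because the absolute values of a nonzero algebraic number at finite places are bounded above and bounded away from zero.

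**Lemma 6.1.** *Let $\psi$ range over finitely many distinct characters $\mathbb Z^n\to\Omega^\times$, and let $L_\psi\in\Omega[x^{\pm1}]$. Let $\vartheta:\mathbb Z^n\to\Omega$ be a nonconstant affine function. Suppose that for each $\mathbf k$ with $\vartheta(\mathbf k)\ne0$ there is $B$ with*
$$B^M=\vartheta(\mathbf k),\qquad\sum_\psi\psi(\mathbf k)L_\psi(B)=0.$$
*Then all $L_\psi$ are zero.*

*Proof.* Choose $w\ge1$ such that the characters $\psi^w$ generate a torsion-free group $\Psi$. Fix $\mathbf k_0\in\mathbb Z^n$. In the integral domain $\Omega[x^{\pm1}][\Psi]$, put
$$U(x)=\sum_\psi\psi(\mathbf k_0)L_\psi(x)[\psi^w].$$
For large $t$ we can write
$$x^{Mt}\prod_{\xi\in\mu_M}U(\xi x)=\sum_{\omega\in\Psi}N_\omega(x^M)[\omega],$$
with polynomials $N_\omega$ vanishing at $0$. By hypothesis, $\sum_\omega N_\omega(\vartheta(\mathbf k_0+w\mathbf k))\,\omega(\mathbf k)=0$ for all $\mathbf k$.

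In characteristic zero, distinct characters are linearly independent over polynomial functions. Since $\vartheta$ is nonconstant, all $N_\omega$ vanish, and so $U=0$. Applying the augmentation gives $\sum_\psi\psi(\mathbf k_0)L_\psi=0$. This holds for every $\mathbf k_0$, so each $L_\psi$ is zero. ∎

We apply the lemma to *grids* $\lambda_0+k_1\lambda_1+\dots+k_n\lambda_n$ in $\Lambda$. Here the vectors $\lambda_0,\dots,\lambda_n$ depend on $d$, and we require:

- at $\lambda_0$, the point $(i/d,i'/d)$ stays in a compact subset of $(0,1)^2$;
- the coordinates $p,p'$ of $\lambda_1,\dots,\lambda_n$ are $o(d)$ as real numbers;
- the $p$-coordinates of $\lambda_1,\dots,\lambda_n$ generate $e\mathbb Z$.

For fixed $\mathbf k$ and large $d$, we then have $0<i,i'<d$. By (1), the values $|\psi_{\mu\nu}(\lambda_t)|$ are bounded above and bounded away from zero. So $\lambda_1,\dots,\lambda_n$ give limit characters $\bar\psi_{\mu\nu}$ of $\mathbb Z^n$.

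Since $|e|$ is constant, $\vartheta(\mathbf k)=\overline{i/j}$ is a nonconstant affine function. If $\vartheta(\mathbf k)\neq0$, then $\ell\nmid i$ for almost all $d$: in Case I because $|\ell|\to0$, and in Case II because $\ell\mid e$. So (2) holds at $\mathbf k$ for almost all $d$.

Finally, suppose two limit characters coincide. By the ultrametric inequality, the ratio of the original characters then tends to $1$ *uniformly* on the lattice spanned by $\lambda_1,\dots,\lambda_n$.

### 6.2. Elements of $\mathcal H_d$ are small modulo $Q$

**Proposition 6.2.** *There is $C$ such that, for all $d$ in the sequence, every $h\in\mathcal H_d$ is $C$-small modulo $Q$.*

*Proof.* Suppose not. Along a subsequence, choose $h\in\mathcal H_d$ such that the length of the shortest nonzero vector of
$$L=\{(u,u')\in\mathbb Z^2:u'\equiv hu \bmod Q\}$$
tends to infinity. Since $L$ has covolume $Q$, both vectors of a reduced basis have length $o(Q)$.

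Take $j=1$ and $j'=h$. The projection $\lambda\mapsto(p,p')$ maps $\Lambda$ onto $eL$, with kernel $\mathbb Z(d,0,0)$. So there is a grid in which $\lambda_1,\lambda_2,\lambda_3$ is a basis of $\Lambda$ and $(i/d,i'/d)\to(\frac12,\frac12)$ at $\lambda_0$.

By Lemma 2.1(a) there is a nonzero $\gamma\in\mathcal E(j,j')$. Scale it so that its largest entry has absolute value $1$. Since $i'j\equiv ij'\pmod d$, the limit of (2) is
$$\sum_{\mu,\nu}g_{\mu\nu}\,\bar\psi_{\mu\nu}(\mathbf k)\,\bar B^{M(\alpha_\mu-\alpha_\nu)}\,W(0)\mathbf e_{\mu\nu}Y(0)=0,$$
where $g_{\mu\nu}=\overline{\gamma_{\mu\nu}\psi_{\mu\nu}(\lambda_0)}$. The matrix $g$ is nonzero.

Write $g=\sum_\psi g^\psi$, grouping entries by their limit characters. Apply Lemma 6.1 entrywise and evaluate the Laurent polynomials at $1$. This gives $W(0)g^\psi Y(0)=0$, that is, $g^\psi F\subset F$.

By (1) and the uniform convergence noted above, the limit character determines both $c_\nu$ and $c_\mu$. So $g^\psi$ is a single block $\Phi_c\to\Phi_{c'}$. By Lemma 4.2,
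$$g^\psi\Phi_c=g^\psi F\subset F\cap\Phi_{c'}=0.$$
Hence $g=0$, a contradiction. ∎

### 6.3. Exponents congruent to $\pm1$ modulo $Q$

Fix $\varepsilon=\pm1$. For an $r\times r$ matrix $g$, define a Laurent series in $x$ by
$$G(g,\beta,x)=\sum_{\mu,\nu}g_{\mu\nu}\,x^{M(\alpha_\nu-\alpha_\mu)}(1+\varepsilon\beta x^M)^{\alpha_\mu}\,W\Big(\frac{x^M}{\varepsilon+\beta x^M}\Big)\mathbf e_{\mu\nu}Y(x^M).$$
Write $G=\sum_{n>-M}G_n(g,\beta)x^n$.

**Lemma 6.3.** *There are $n_0\geq 0$ and $C$, independent of $d$, such that for all $g$ over $\mathbb C_\ell$, all $\beta\in q_1^{-1}\mathbb Z_\ell$ and all $n>n_0$,*
$$\|G_n(g,\beta)\|\le C^n\max_{n'\le n_0}\|G_{n'}(g,\beta)\|.$$

*Proof.* Put $\beta'=q_1\beta$. Each entry of $G_n$ is a linear form in $g$, which we view as an element of $K[\beta']^{r^2}$. By the definition of $\mathcal R$, its coefficients are bounded by $C_1^n$ at all finite places, for $n\geq1$.

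Let $\mathcal N$ be the $K[\beta']$-module generated by all these entries. It is generated by those with $n\le n_0$, for some $n_0$. The module $\mathcal N_0=\mathcal N\cap\mathcal O_K[\beta']^{r^2}$ is finitely generated over the Noetherian ring $\mathcal O_K[\beta']$. Fix generators of $\mathcal N_0$. Each is a fixed $K[\beta']$-combination of entries with $n\le n_0$. So for $|\beta'|\le1$, the value of every element of $\mathcal N_0$ is bounded by $C_2\max_{n'\le n_0}\|G_{n'}\|$, with $C_2$ independent of the place.

Given a nonzero entry of $G_n$ and a place, multiply the entry by an element of $K^\times$ so that it lies in $\mathcal N_0$ and its coefficients have maximum absolute value $1$ at that place. This gives the required bound with the factor $C_1^nC_2$. ∎

**Proposition 6.4.** *For each $d$, let $0<j,j'<d$ be prime to $d$, with $j'\equiv\varepsilon j\pmod Q$. Suppose the fractional part of $(j'-\varepsilon j)/d$ lies in $[\frac16,\frac56]$. Let $\gamma\in\mathcal E(j,j')$. Then for almost all $d$, the matrix $\gamma$ strictly lowers weights: $\gamma_{\mu\nu}=0$ whenever $\alpha_\mu\ge\alpha_\nu$.*

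*Proof.* Let $\Lambda_1=\{\lambda\in\Lambda:p'=\varepsilon p\}$. Since $ej'\equiv\varepsilon ej\pmod d$, it has a basis of the form $(d,0,0)$, $(p_0,e,\varepsilon e)$. On the coset $\Lambda_1+(0,0,sd)$ we have
$$i'=\varepsilon i+\beta_sd,\qquad \beta_s=(j'-\varepsilon j)/d+s\in q_1^{-1}\mathbb Z_\ell.$$
For two consecutive integers $s$, the real interval $\{t\in(0,1):\varepsilon t+\beta_s\in(0,1)\}$ has length at least $1/6$. Each of these two cosets therefore carries a grid, whose steps are the basis of $\Lambda_1$.

*Step 1: distinct characters stay distinct in the limit.* Group the pairs $(\mu,\nu)$ by the restriction $\psi=\psi_{\mu\nu}|_{\Lambda_1}$. This partition is the same for almost all $d$.

Suppose two of these restrictions have the same limit. Their ratio $\omega$ then tends to $1$ uniformly on $\Lambda_1$. By (1), $\omega(0,d,\varepsilon d)$ lies in a fixed finite set of algebraic numbers, so it equals $1$ for almost all $d$. By (1) again, all values of $\omega$ are then roots of unity. A root of unity $\xi\neq1$ has $|\xi-1|\ge1/2$. So $\omega=1$ for almost all $d$.

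*Step 2: a formal identity.* Choose $\kappa$ with $\kappa^M=d/j$, so that $|\kappa|\to0$. Put
$$g_{\mu\nu}=\gamma_{\mu\nu}(\varepsilon j/j')^{\alpha_\mu}\kappa^{M(\alpha_\mu-\alpha_\nu)}.$$
The matrices $g$ and $\gamma$ have the same support. Write $g=\sum_\psi g^\psi$ according to the partition. For $\lambda\in\Lambda_1$, relation (2) at $\lambda+(0,0,sd)$ reads
$$\sum_\psi\psi(\lambda)\,G(T^{-s}g^\psi,\beta_s,\kappa/B)=0.\tag{3}$$

We claim that, for both values of $s$, all $\psi$ and almost all $d$,
$$G(T^{-s}g^\psi,\beta_s,x)=0\quad\text{as a formal series in }x.\tag{4}$$

Suppose this fails for one value of $s$. By Lemma 6.3, for almost all $d$ we can choose $\varpi\neq0$ with
$$|\varpi|=\max_{\psi,\ n\le n_0}\|G_n(T^{-s}g^\psi,\beta_s)\|\,|\kappa|^n .$$
Divide (3) by $\varpi$. Since $|B|=1$, the lemma bounds the terms with $n>n_0$ by $O(C^n|\kappa|^{n-n_0})$. So their sum tends to zero. The remaining terms tend to a relation as in Lemma 6.1. Its characters are distinct by Step 1, and its Laurent polynomials are not all zero by the choice of $\varpi$. This contradiction proves (4).

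*Step 3: the leading term.* Suppose $g^\psi\ne0$. Let $\Delta$ be the maximum of $\alpha_\mu-\alpha_\nu$ on its support. Let $g^*\neq0$ be the part of $g^\psi$ on which this maximum is attained.

The coefficient of $x^{-M\Delta}$ in (4) is $W(0)T^{-s}g^*Y(0)$. So $T^{-s}g^*F\subset F$ for two consecutive values of $s$.

On the support of $g^*$, the number $c_\nu c_\mu^{-\varepsilon}=\psi(0,d,\varepsilon d)$ is a constant $c_0$. Thus $g^*T=c_0T^\varepsilon g^*$. If $\Delta\ge0$, then Lemma 4.3, applied to $T^{-s}g^*$ for the larger $s$, gives $g^*=0$. Hence $\Delta<0$. ∎

### 6.4. Conclusion

Suppose Theorem 4.1 fails. Then for infinitely many $d$ there are a subgroup $H\subset\mathcal H_d$ and an element $h\in H$ with $h\ne\pm1$. Apply §5 to this sequence.

By Proposition 6.2, and Lemma 2.2 applied to the image of $H$ modulo $Q$, we have $u(h-\varepsilon)\equiv0\pmod Q$ with $1\le u\le C$. We may assume $\varepsilon$ is constant along the sequence. In Case I it follows that $h\equiv\varepsilon\pmod Q$. In Case II the same holds after multiplying $q_1$ by a fixed power of $\ell$, as §5.2 allows.

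The fraction $(h-\varepsilon)/d$ has reduced denominator $m\ge2$. Some reduced fraction with denominator $m$ lies in $[\frac16,\frac12]$. For $m=2$ take the numerator $1$. Otherwise take $(m-1)/2$, $m/2-1$ or $m/2-2$, according as $m$ is odd, $0$ modulo $4$, or $2$ modulo $4$. So we can choose a unit $j$ such that, with $j'\equiv hj\pmod d$, both $(j,j')$ and $(j',j)$ satisfy the hypotheses of Proposition 6.4.

By Lemma 2.1(a) there is a nonzero $\gamma\in\mathcal E(j,j')$. Since $\mathcal E$ is semisimple and contains the projectors, there is $\gamma'\in\mathcal E(j',j)$ with $\gamma\gamma'\gamma=\gamma$. Then $\gamma'\gamma$ is a nonzero idempotent.

By Proposition 6.4, for almost all $d$ both $\gamma$ and $\gamma'$ strictly lower weights. So $\gamma'\gamma$ is nilpotent. This contradiction proves Theorem 4.1, and with it Theorem A. ∎
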